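\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Que}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ga}{\Gamma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Star}{St}
\DeclareMathOperator{\Link}{Lk}

\begin{document}
\title{Geodesic growth and link-regularity in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antol\'in and Ciobanu proved that the geodesic growth of a right-angled Coxeter group with link-regular graph is determined by the clique counts of the graph. We extend this to all Coxeter groups, and we prove the converse in the right-angled case: the geodesic growth detects link-regularity and recovers the clique counts. Without regularity the clique counts cannot be recovered, since we construct right-angled groups with equal geodesic growth and different spherical growth. We also settle the question of Antol\'in and Ciobanu on star-regular Coxeter systems.
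\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$. A word over $S$ is a \textit{geodesic} if no shorter word represents the same element, and the \textit{geodesic growth series} enumerates the geodesics by length. Enumerating elements instead of words gives the \textit{spherical growth series}.

For a Coxeter group with its standard generators both series are rational \cite{BH,BB}. The spherical series can be read off from the finite standard parabolic subgroups \cite[Chapter 17]{Davis}. Much less is known about how the geodesic series depends on the defining graph. Antol\'in and Ciobanu \cite{AC} proved that right-angled Coxeter groups (racg's), or right-angled Artin groups (raag's), on link-regular graphs with equal $f$-polynomials have equal geodesic growth. By a different method they proved that for an even, triangle-free, star-regular Coxeter system the geodesic growth is determined by the rank and the star of a vertex.

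The first of these theorems was reproved by Athreya and Prasad \cite{AP}. Antol\'in and Foniqi \cite{AF} computed the series for link-regular graphs without $4$-cliques. Marjanski, Solon, Zheng and Zopff \cite{MSZZ} computed it for all link-regular graphs, and extended the theorem to graph products of finite cyclic groups. Ciobanu and Kolpakov \cite{CK} found non-isomorphic trees whose racg's have equal geodesic growth. All these papers concern graph products. We consider arbitrary Coxeter groups, and the following questions raised in \cite{AC}.

\begin{Que}\label{que}
(a) How far are the sufficient conditions of \cite{AC} from being necessary?

(b) Can two racg's have the same geodesic growth and different spherical growth?

(c) Is the geodesic growth of every star-regular Coxeter system determined by its rank and the star of a vertex?
\end{Que}

Our main theorem, Theorem \ref{thm:main}, says that two Coxeter systems have the same geodesic growth whenever their labelled cliques can be matched compatibly with links. It places no restriction on the labels or on the size of the cliques, and it does not require regularity. The following special case contains both theorems of \cite{AC}.

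\medskip
\textbf{Corollary \ref{cor:main}.} {\it Two Coxeter systems whose labelled graphs are link-regular, and have the same number of cliques of each labelled isomorphism type, have the same geodesic growth.}
\medskip

For right-angled groups we show that the condition of \cite{AC} is necessary as soon as one of the two graphs is link-regular.

\medskip
\textbf{Theorem \ref{thm:converse}.} {\it Let $\ga$ be a link-regular graph whose largest cliques have $d$ vertices, and let $\ga'$ be any graph. The racg's (or raag's) on $\ga$ and $\ga'$ have the same geodesic growth if and only if $\ga'$ is link-regular and has the same $f$-polynomial as $\ga$. It suffices to compare the numbers of geodesics of each length up to $2d+1$.}
\medskip

The bound $2d+1$ is optimal for every $d$, and the series itself is a short continued fraction (Proposition \ref{prop:fraction}). One might hope that the geodesic growth determines the $f$-polynomial of every graph. It does not, and this answers Question \ref{que}(b).

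\medskip
\textbf{Theorem \ref{thm:spherical}.} {\it There are two racg's, and also two raag's, with the same geodesic growth series and different spherical growth series.}
\medskip

Section \ref{sec:star} answers Question \ref{que}(c).

\medskip
\textbf{Theorems \ref{thm:star} and \ref{thm:counter}.} {\it The answer to Question \ref{que}(c) is positive for graphs in which no triangle has an edge labelled $2$. It is negative in general, already for racg's of rank $48$.}
\medskip

In the positive case we give a closed formula, and we prove a converse to the second theorem of \cite{AC} as well.

All these results come from one recurrence, Proposition \ref{prop:rec}, which counts geodesics according to a prefix in the weak order. The operations in it, joins and suffixes, are those that define Garside shadows, which Hohlweg, Nadeau and Williams \cite{HNW} used to build automata for reduced words; see also \cite{DDH}. The Appendix proves the analogue of Theorem \ref{thm:main} for graph products of arbitrary finitely generated groups.

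\section{Definitions and notation}

Graphs are finite, simplicial and non-empty. A \textit{$j$-clique} is a set of $j\geq0$ pairwise adjacent vertices. The \textit{link} $\Link(\sigma)$ of a clique $\sigma$ is the set of vertices $v\notin\sigma$ for which $\sigma\cup\{v\}$ is a clique, so $\Link(\emptyset)$ is the whole vertex set. The \textit{$f$-polynomial} is $f(t)=\sum_j f_jt^j$, where $f_j$ is the number of $j$-cliques.

Let $(G,S)$ be a Coxeter system, and let $m_{s,t}$ be the order of $st$. Its graph $\ga$ has vertex set $S$, and an edge labelled $m_{s,t}$ between $s\neq t$ whenever $m_{s,t}<\infty$. The system is \textit{even} if all labels are even, and \textit{right-angled} if all labels are $2$. Its geodesic growth series is denoted by $\G=\G(z)$. Primes refer to a second system $(G',S')$.

The \textit{star} $\Star(v)$ is the labelled subgraph induced on $\{v\}\cup\Link(v)$. The graph is \textit{star-regular} if all its stars are isomorphic. Isomorphisms of stars are understood to preserve labels and centres.

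The \textit{double} of an unlabelled graph $\ga$ has two copies of each vertex, two vertices being adjacent when their images in $\ga$ are. The Cayley graph of the raag on $\ga$ is isomorphic to that of the racg on the double \cite[Lemma 2]{DS}. Doubling multiplies the size of every link by $2$, and changes $f(t)$ into $f(2t)$.

We use the following standard facts. Any two geodesics for the same element $g\in G$ are related by \textit{braid moves}, which replace an alternating subword $sts\cdots$ of length $m_{s,t}<\infty$ by $tst\cdots$ \cite[Theorem 3.3.1]{BB}. In particular they use the same set of letters, $\supp(g)$. The \textit{weak order} is defined by $g\leq h$ if $|h|=|g|+|g^{-1}h|$, that is, if some geodesic for $h$ begins with a geodesic for $g$.

\begin{enumerate}
\item[(W1)] Two elements with a common upper bound have a least one, their \textit{join} $g\vee h$ \cite[Theorem 3.2.1]{BB}.
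\item[(W2)] If $s\in S$, $s\leq g$ and $s\leq h$, then $g\leq h$ if and only if $sg\leq sh$.
\item[(W3)] For distinct $s,t\in S$, the join $s\vee t$ exists if and only if $m_{s,t}<\infty$. It is then the alternating product of length $m_{s,t}$ \cite[Section 3.2]{BB}.
\item[(W4)] Let $T\subseteq S$ and $G_T=\langle T\rangle$. Two elements of $G_T$ have a join in $(G,S)$ if and only if they have one in the Coxeter system $(G_T,T)$, and the two joins agree.
\end{enumerate}

Here (W2) is immediate from the definition. For (W4), write $w\in G$ as $w_1w_2$, with $w_1\in G_T$ and $w_2$ shortest in $G_Tw$. Then $|hw_2|=|h|+|w_2|$ for all $h\in G_T$ \cite[Section 2.4]{BB}. So $w_1\leq w$, and an element of $G_T$ lies below $w$ if and only if it lies below $w_1$.

\section{Main Theorem}\label{sec:main}

Throughout this section $(G,S)$ is an arbitrary Coxeter system with graph $\ga$.

\begin{Def}
For $g\in G$, let $x_g\in\Z[[z]]$ enumerate by length the geodesics that represent an element $w\geq g$. Thus $x_1=\G$. If $s\in S$ and $g\vee s$ exists, put $g_s=s(g\vee s)$. We set $x_{g\vee h}=0$ when $g\vee h$ does not exist.
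\end{Def}

\begin{Prop}\label{prop:rec}
For every $g\in G$,
\begin{equation}\label{eq:rec}
x_g=\delta_{g,1}+z\sum_{s}\left(x_{g_s}-x_{g_s\vee s}\right),
\end{equation}
where the sum is over the $s\in S$ for which $g\vee s$ exists.
\end{Prop}

\begin{proof}
The empty word contributes $\delta_{g,1}$. A geodesic with first letter $s$ consists of $s$ followed by any geodesic for an element $w$ with $s\not\leq w$. Since $s\leq sw$, we have $g\leq sw$ if and only if $g\vee s$ exists and $g\vee s\leq sw$. By (W2) the last inequality is equivalent to $g_s\leq w$. The geodesics for elements $w$ with $g_s\leq w$ and $s\not\leq w$ are enumerated by $x_{g_s}-x_{g_s\vee s}$.
\end{proof}

The next lemma shows that this recurrence, started at $g=1$, only involves elements supported on cliques.

\begin{Lem}\label{lem:support}
If $s\in S\setminus\supp(g)$ and $g\vee s$ exists, then $s$ is adjacent in $\ga$ to every $t\in\supp(g)$.
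\end{Lem}

\begin{proof}
Suppose that $m_{s,t}=\infty$. The subword changed by a braid move contains at most one of the letters $s,t$, and it contains the same letters before and after the move. So braid moves do not change which of $s$ and $t$ occurs first in a word. But $g\vee s$ has a geodesic beginning with $s$, and another beginning with a geodesic for $g$, in which $t$ occurs first. This is a contradiction.
\end{proof}

The following notion is a version for cliques of having a common equitable partition.

\begin{Def}\label{def:equiv}
A \textit{link-equivalence} between labelled graphs $\ga$ and $\ga'$ is a non-empty set $\I$ of label-preserving bijections from cliques of $\ga$ to cliques of $\ga'$ such that, for every $\varphi\colon\sigma\to\sigma'$ in $\I$:
\begin{enumerate}
\item[(L1)] all restrictions of $\varphi$, including the empty map, belong to $\I$;
\item[(L2)] there is a bijection $v\mapsto v'$ from $\Link(\sigma)$ to $\Link(\sigma')$ such that, for each $v$, the extension of $\varphi$ sending $v$ to $v'$ belongs to $\I$.
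\end{enumerate}
\end{Def}

\begin{Thm}\label{thm:main}
Coxeter systems with link-equivalent graphs have the same geodesic growth series.
\end{Thm}

\begin{proof}
Each $\varphi\colon\sigma\to\sigma'$ in $\I$ extends to an isomorphism of Coxeter systems $\varphi\colon G_\sigma\to G'_{\sigma'}$. We show by induction on $r$ that
$$x_g\equiv x'_{\varphi(g)}\pmod{z^r}\qquad\text{for all such }\varphi\text{ and all }g\in G_\sigma.$$
For $r=0$ there is nothing to prove. Assume the statement for $r$, and take $\varphi$ and $g$. By (L1) we may assume that $\sigma=\supp(g)$. Put $g'=\varphi(g)$. By Lemma \ref{lem:support}, the sum \eqref{eq:rec} for $g$ only involves letters of $\sigma\cup\Link(\sigma)$, and the sum for $g'$ only involves letters of $\sigma'\cup\Link(\sigma')$.

Match these two sets by $s\mapsto s'$, using $\varphi$ on $\sigma$ and (L2) on $\Link(\sigma)$. For each $s$ there is $\psi\in\I$ with domain $\sigma\cup\{s\}$ such that $\psi(g)=g'$ and $\psi(s)=s'$. By (W4), $\psi$ preserves joins and their existence. Hence $g_s$ is defined if and only if $g'_{s'}$ is, and then $\psi(g_s)=g'_{s'}$. The same holds for $g_s\vee s$ and $g'_{s'}\vee s'$. By induction the two sums agree term by term modulo $z^r$, so $x_g\equiv x'_{g'}$ modulo $z^{r+1}$.

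The case $g=1$ is the theorem.
\end{proof}

\begin{Def}
For a clique $\sigma$ and a function $\lambda\colon\sigma\to\{2,3,\dots\}$, let $\ell(\sigma,\lambda)$ be the number of $v\in\Link(\sigma)$ with $m_{s,v}=\lambda(s)$ for all $s\in\sigma$. The labelled graph $\ga$ is \textit{link-regular} if $\ell(\sigma,\lambda)=\ell(\tau,\lambda\circ\varphi)$ for every label-preserving bijection $\varphi\colon\tau\to\sigma$ between cliques of $\ga$, and every $\lambda$.
\end{Def}

If all labels are $2$, this says that $|\Link(\sigma)|$ depends only on $|\sigma|$, which is the definition in \cite{AC}. If $\ga$ is triangle-free, it says that $\ga$ is star-regular.

\begin{Cor}\label{cor:main}
Two Coxeter systems whose labelled graphs are link-regular, and have the same number of cliques of each labelled isomorphism type, have the same geodesic growth.
\end{Cor}

\begin{proof}
For a labelled complete graph $K$, the number $e(K)$ of label-preserving embeddings of $K$ is the same for both graphs. Let $\sigma_\lambda$ be obtained from a clique $\sigma$ by adding a vertex joined to each $s\in\sigma$ with label $\lambda(s)$. In either graph, link-regularity gives $\ell(\sigma,\lambda)=e(\sigma_\lambda)/e(\sigma)$. So the set of all label-preserving bijections from cliques of $\ga$ to cliques of $\ga'$ satisfies (L2). It clearly satisfies (L1).
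\end{proof}

\begin{Ex}
Theorem \ref{thm:main} also applies to irregular graphs. Take any labelled graph and two coverings of its flag complex with the same finite number of sheets, and lift the labels to their $1$-skeleta. The bijections between cliques that commute with the projections form a link-equivalence, so the two Coxeter groups have the same geodesic growth.
\end{Ex}

\section{Geodesic growth formula and a converse for racg's}\label{sec:racg}

In this section $(G,S)$ is right-angled. We identify a clique $\sigma$ with the product $g$ of its elements. If $s\in\sigma$, then $g_s=\sigma\setminus\{s\}$ and $g_s\vee s=\sigma$. If $s\in\Link(\sigma)$, then $g_s=\sigma$ and $g_s\vee s=\sigma\cup\{s\}$. By Lemma \ref{lem:support}, equation \eqref{eq:rec} becomes
\begin{equation}\label{eq:racg}
\bigl(1+(|\sigma|-|\Link(\sigma)|)z\bigr)x_\sigma-z\sum_{s\in\sigma}x_{\sigma\setminus\{s\}}+z\sum_{s\in\Link(\sigma)}x_{\sigma\cup\{s\}}=\delta_{\sigma,\emptyset}.
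\end{equation}
Multiply the equation for $\sigma$ by $(-1)^{|\sigma|}$, and write the resulting system as $Nx=b$, where $b$ is the indicator vector of $\emptyset$. The matrix $N$ is \textit{symmetric}, and modulo $z$ it is diagonal with entries $(-1)^{|\sigma|}$. So \eqref{eq:racg} has a unique solution over $\Q[[z]]$, and $\G=b^TN^{-1}b$.

Suppose now that $\ga$ is link-regular, and that its largest cliques have $d$ vertices. Let $\ell_j$ be the size of the link of a $j$-clique, with $\ell_j=0$ for $j\geq d$. As noted in \cite{AP}, these numbers and the $f$-polynomial determine each other, since $(j+1)f_{j+1}=\ell_jf_j$. Define $T_j=1+jz$ for $j\geq d$, and
$$T_j=1+(j-\ell_j)z+\frac{(j+1)\ell_jz^2}{T_{j+1}}\quad(0\leq j<d),\qquad \xi_j=\frac{j!\,z^j}{T_0T_1\cdots T_j}\quad(j\geq0).$$
Then $T_0\xi_0=1$ and $T_j\xi_j=jz\xi_{j-1}$ for $j\geq1$. With $\xi_{-1}=0$, it follows that for all $j\geq0$
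\begin{equation}\label{eq:xi}
\bigl(1+(j-\ell_j)z\bigr)\xi_j-jz\xi_{j-1}+\ell_jz\xi_{j+1}=\delta_{j,0}.
\end{equation}

\begin{Prop}\label{prop:fraction}
The racg on a link-regular graph has geodesic growth series
$$\G(z)=\cfrac{1}{1-\ell_0z+\cfrac{\ell_0z^2}{1+(1-\ell_1)z+\cfrac{2\ell_1z^2}{\ddots+\cfrac{d\,\ell_{d-1}z^2}{1+dz}}}}.$$
For the raag, replace each $\ell_j$ by $2\ell_j$.
\end{Prop}

\begin{proof}
By \eqref{eq:xi}, $x_\sigma=\xi_{|\sigma|}$ solves \eqref{eq:racg}, so $\G=1/T_0$. For the raag, pass to the double.
\end{proof}

The same rational function is expressed by multiple alternating sums in \cite[Theorem 6.4]{MSZZ}. For the converse, we use the $\xi_j$ as an approximate solution on another graph. The error is given by the usual variational identity.

\begin{Lem}\label{lem:error}
Let $N$ be an invertible symmetric matrix, let $b$ and $y$ be vectors, and put $\varepsilon=Ny-b$. Then
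$$b^TN^{-1}b=b^Ty-y^T\varepsilon+\varepsilon^TN^{-1}\varepsilon.$$
\end{Lem}

\begin{proof}
Substituting $b=Ny-\varepsilon$ on the left gives $y^TNy-2y^T\varepsilon+\varepsilon^TN^{-1}\varepsilon$, and $y^TNy=y^Tb+y^T\varepsilon$.
\end{proof}

\begin{Thm}\label{thm:converse}
Let $\ga$ be a link-regular graph whose largest cliques have $d$ vertices, and let $\ga'$ be any graph. For the racg's on $\ga$ and $\ga'$, and likewise for the raag's, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\G=\G'$;
\item[\rm(ii)] $\G\equiv\G'\pmod{z^{2d+2}}$;
\item[\rm(iii)] $\ga'$ is link-regular and has the same $f$-polynomial as $\ga$.
\end{enumerate}
\end{Thm}

\begin{proof}
Doubling both graphs affects neither $d$ nor (iii), so it is enough to treat racg's. Proposition \ref{prop:fraction} shows that (iii) implies (i), and clearly (i) implies (ii).

Suppose that (iii) fails. For each clique $\sigma$ of $\ga'$ put $c_\sigma=|\Link(\sigma)|-\ell_{|\sigma|}$, where the $\ell_j$ are those of $\ga$, and put $C_j=\sum_{|\sigma|=j}c_\sigma$. Let $k$ be the least size of a clique with $c_\sigma\neq0$. Then $k\leq d$: otherwise the $d$-cliques of $\ga'$ would have empty links, and there would be no $k$-clique.

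Apply Lemma \ref{lem:error} to the system $N'x=b$ of $\ga'$, with $y_\sigma=\xi_{|\sigma|}$. By \eqref{eq:xi}, for a $j$-clique $\sigma$ we have
$$\varepsilon_\sigma=(-1)^{j+1}c_\sigma\,z(\xi_j-\xi_{j+1}).$$
Since $b^Ty=\xi_0=\G$, we obtain
\begin{equation}\label{eq:difference}
\G'-\G=\sum_{j\geq k}(-1)^jC_j\,z\,\xi_j(\xi_j-\xi_{j+1})+\varepsilon^TN'^{-1}\varepsilon.
\end{equation}
Now $\xi_j=j!z^j+O(z^{j+1})$, so the $j$th summand is $(-1)^jC_j(j!)^2z^{2j+1}(1+O(z))$. The vector $\varepsilon$ is divisible by $z^{k+1}$, and its coefficient of $z^{k+1}$ is supported on the $k$-cliques. Hence
$$\varepsilon^TN'^{-1}\varepsilon=(-1)^k(k!)^2\Bigl(\sum_{|\sigma|=k}c_\sigma^2\Bigr)z^{2k+2}+O(z^{2k+3}).$$
If $C_k\neq0$, the two series first differ in degree $2k+1\leq2d+1$. If $C_k=0$, they first differ in degree $2k+2$. In this case $k<d$, because $c_\sigma\geq0$ for all $d$-cliques. In both cases (ii) fails.
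\end{proof}

\section{Relation with spherical growth}\label{sec:spherical}

The spherical growth series of a racg is $1/f(-z/(1+z))$ \cite[Proposition 17.4.2]{Davis}, so it carries the same information as the $f$-polynomial. By Theorem \ref{thm:converse}, equal geodesic growth implies equal spherical growth when one of the graphs is link-regular. We now show that this hypothesis cannot be removed. Our graphs are regular on small cliques, and their irregularities on large cliques are chosen to cancel in \eqref{eq:racg}.

\begin{Def}
Fix $k\geq1$. A graph whose $k$-cliques are coloured is \textit{balanced} if, for each $j<k$, all $j$-cliques have links of the same size $\ell_j>0$, and if the number $n_c$ of $k$-cliques of colour $c$ containing a given $(k-1)$-clique depends only on $c$. We call the ratio of the numbers $n_c$ its \textit{colour ratio}.
\end{Def}

The following construction is in the spirit of the covers of Hodkinson and Otto \cite{HO} and the partite products of Friedgut and Iluz \cite{FI}.

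\begin{Lem}\label{lem:thick}
Let $\ga$ be balanced and $0\leq j\leq k$. Give each $j$-clique $\sigma$ a positive integer $\mu(\sigma)$, which is constant if $j<k$ and depends only on the colour if $j=k$. There are a graph $\ga^\mu$ and a graph homomorphism $\ga^\mu\to\ga$ with the following properties, colours being pulled back.
\begin{enumerate}
\item[\rm(a)] Let $\tilde\tau$ be a clique of $\ga^\mu$ with image $\tau$. Each vertex of $\Link(\tau)$ has exactly one preimage in $\Link(\tilde\tau)$ if $|\tau|>j$, and exactly $\mu(\tau)$ preimages if $|\tau|=j$.
\item[\rm(b)] $\ga^\mu$ is balanced. Its colour ratio is that of the numbers $n_c$ if $j<k$, and that of the numbers $n_c/\mu(c)$ if $j=k$.
\end{enumerate}
\end{Lem}

\begin{proof}
A vertex of $\ga^\mu$ is a pair $(v,a)$, where $v$ is a vertex of $\ga$ and $a$ assigns an element of $\{1,\dots,\mu(\sigma)\}$ to each $j$-clique $\sigma$ not containing $v$. Join $(v,a)$ to $(v',a')$ if $v$ and $v'$ are adjacent and $a,a'$ agree wherever both are defined.

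A clique $\tilde\tau$ of $\ga^\mu$ is then the same thing as a clique $\tau$ of $\ga$ together with an assignment on the $j$-cliques that do not contain $\tau$. Let $\omega(\tau)$ be the product of the $\mu(\sigma)$ over all $j$-cliques $\sigma\supseteq\tau$. To extend $\tilde\tau$ by a vertex over $v\in\Link(\tau)$, one chooses values on the $j$-cliques that contain $\tau$ but not $v$. The number of choices is
\begin{equation}\label{eq:lifts}
\omega(\tau)/\omega(\tau\cup\{v\}).
\end{equation}
This proves (a).

For $i<j$, each $i$-clique lies in $\ell_i\cdots\ell_{j-1}/(j-i)!$ cliques of size $j$. If $j=k$, a proportion $n_c/\ell_{k-1}$ of them have colour $c$. So $\omega(\tau)$ depends only on $|\tau|$ when $|\tau|<k$. On a $k$-clique of colour $c$, the value of $\omega$ is $1$ if $j<k$ and $\mu(c)$ if $j=k$. Now (b) follows from \eqref{eq:lifts}.
\end{proof}

\begin{Rem}\label{rem:equalize}
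Any two balanced graphs can be \textit{equalized} as follows. For $j=k-1,k-2,\dots,0$ in turn, apply Lemma \ref{lem:thick} to both, taking for $\mu$ the current value of $\ell_j$ in the other graph. This step makes the two values of $\ell_j$ equal, and does not change the link sizes of larger cliques or the colour ratios. At the end the graphs have the same $\ell_0,\dots,\ell_{k-1}$.

For example, equalize the complete graphs $K_d$ and $K_{d+1}$, with $k=d$ and one colour. We get link-regular graphs whose largest cliques have $d$ and $d+1$ vertices. By \eqref{eq:difference} their series first differ in degree $2d+1$, so the bound in Theorem \ref{thm:converse} is optimal.
\end{Rem}

\begin{Prop}\label{prop:graphs}
For $k=63$ there are balanced graphs $\ga_1$ and $\ga_2$, with the same $\ell_0,\dots,\ell_{62}$, such that:
\begin{enumerate}
\item[\rm(1)] In $\ga_1$ the $63$-cliques are red or blue, with colour ratio $5:2$ and links of sizes $24$ and $36$ respectively. Each $64$-clique contains $40$ red and $24$ blue cliques, and has a link of size $1$. The $65$-cliques have empty links.
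\item[\rm(2)] In $\ga_2$ the $63$-cliques are red, blue or white, with colour ratio $24:3:1$ and links of sizes $28$, $32$ and $0$ respectively. Each $64$-clique contains $56$ red and $8$ blue cliques, and has an empty link.
\end{enumerate}
\end{Prop}

\begin{proof}
Equalizing preserves (1) and (2), so we may construct the two graphs separately.

(1) Let $X_1$ have vertices $(i,h)$, where $i\in\Z/65$ and $h$ assigns an element of $\Z/8$ to each $3$-subset of $\Z/65$ containing $i$. Two vertices are adjacent if their indices $i$ differ and their functions agree wherever both are defined. A clique is given by a set of indices and a function $h$ on the $3$-subsets meeting it. If $t\geq1$ indices are missing, the link has $t\cdot8^{\binom{t-1}{2}}$ vertices.

For a $63$-clique, with missing indices $i$ and $i'$, the function $h$ is defined on all $3$-subsets. Let $H$ be the sum of its values, and let $\rho\in\{1,\dots,32\}$ be the distance from $i$ to $i'$ in the $65$-cycle. Colour the clique blue if $H+\rho\equiv0,1$ or $2\pmod 8$, and red otherwise.

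The $63$-cliques inside a given $64$-clique have the same $H$, and each value of $\rho$ occurs twice. So $24$ of them are blue and $40$ are red. To extend a $62$-clique one chooses one of three indices and the one missing value of $h$. So it lies in $15$ red and $9$ blue cliques, and $X_1$ is balanced.

Let $\ga_1=X_1^\mu$, with $j=63$, $\mu(\text{red})=12$ and $\mu(\text{blue})=18$. The links of size $2$ become links of sizes $24$ and $36$, and the colour ratio is $\frac{15}{12}:\frac9{18}=5:2$.

(2) Let $X_2$ have vertices $(i,e,h)$, where $i\in\{1,\dots,64\}$, the function $h$ assigns an element of $\Z/8$ to each $2$-subset of indices containing $i$, and $e$ assigns an element of $\Z/2$ to each ordered pair $(i,a)$ and $(a,i)$ with $a\neq i$. We require that
\begin{equation}\label{eq:parity}
\sum_{a\neq i}e(i,a)=0.
\end{equation}
Adjacency is defined as before. A clique with $t\geq2$ missing indices has a link of size $t\cdot32^{t-1}/2$.

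A $63$-clique, with missing index $i$, determines $e$ and $h$ everywhere. If \eqref{eq:parity} fails for $i$, its link is empty and we colour it white. Otherwise its link is a single vertex. We then colour it blue if $H+i\equiv0\pmod 8$, where $H$ is the sum of the values of $h$, and red if not. Each $64$-clique contains $56$ red and $8$ blue cliques.

Take a $62$-clique with missing indices $i$ and $i'$, and extend it by a vertex of index $i'$. The value $e(i',i)$ is forced, while $e(i,i')$ and $h(\{i,i'\})$ are free. This gives $7$ red, $1$ blue and $8$ white extensions, and the same holds with $i$ and $i'$ exchanged. So $X_2$ is balanced.

Let $\ga_2=X_2^\mu$, with $j=63$ and $\mu=28,32,768$ on red, blue and white cliques. The colour ratio is $\frac7{28}:\frac1{32}:\frac8{768}=24:3:1$.
\end{proof}

\begin{Thm}\label{thm:spherical}
The raag's on $\ga_1$ and $\ga_2$ have the same geodesic growth series and different spherical growth series. The same is true of the racg's on the doubles of $\ga_1$ and $\ga_2$.
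\end{Thm}

\begin{proof}
It is enough to treat the racg's. The doubles $\Delta_1,\Delta_2$ are described by Proposition \ref{prop:graphs} with all link sizes doubled; from now on $\ell_0,\dots,\ell_{62}$ refer to them. Their $f$-polynomials have degrees $65$ and $64$, so the spherical series differ.

We solve \eqref{eq:racg} for both graphs. Put
$$\nu=63+\frac1z,\qquad P=\nu^2-56\nu+3584,\qquad \kappa=\frac{63\,(\nu^2-\frac87\nu+128)}{\nu P}\in z\Q[[z]].$$
Consider equations \eqref{eq:xi} for $0\leq j\leq62$, in new unknowns $\xi_0,\dots,\xi_{62}$, with $\xi_{63}=\kappa\xi_{62}$. The matrix of this system is the identity modulo $z$, so it has a solution. In both graphs put $x_\sigma=\xi_{|\sigma|}$ for $|\sigma|\leq62$. For larger cliques, let $x_\sigma$ be $\theta=63\xi_{62}/(\nu P)$ times the entry in the following table.
$$\begin{array}{c|ccccc}
&\text{red}&\text{blue}&\text{white}&|\sigma|=64&|\sigma|=65\\ \hline
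\Delta_1&\nu^2-8\nu+128&\nu^2+16\nu+128&&64(\nu+2)&4160\\
\Delta_2&\nu^2&\nu^2+8\nu&P&64\nu&
\end{array}$$
Equation \eqref{eq:racg} holds for $|\sigma|\leq61$ by \eqref{eq:xi}. Next,
\begin{align*}
\tfrac57(\nu^2-8\nu+128)+\tfrac27(\nu^2+16\nu+128)&=\nu^2-\tfrac87\nu+128,\\
\tfrac{24}{28}\nu^2+\tfrac3{28}(\nu^2+8\nu)+\tfrac1{28}P&=\nu^2-\tfrac87\nu+128.
\end{align*}
So in both graphs the mean of $x$ over the $63$-cliques containing a given $62$-clique is $\xi_{63}$, and \eqref{eq:racg} holds for $|\sigma|=62$.

For $|\sigma|\geq63$, divide \eqref{eq:racg} by $z\theta$. In $\Delta_1$ the four kinds of clique give
\begin{align*}
(\nu-48)(\nu^2-8\nu+128)&=\nu P-48\cdot64(\nu+2),\\
(\nu-72)(\nu^2+16\nu+128)&=\nu P-72\cdot64(\nu+2),\\
(\nu-1)\cdot64(\nu+2)&=40(\nu^2-8\nu+128)+24(\nu^2+16\nu+128)-2\cdot4160,\\
(\nu+2)\cdot4160&=65\cdot64(\nu+2).
\end{align*}
In $\Delta_2$ the white cliques give $\nu P=\nu P$, and the others give
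\begin{align*}
(\nu-56)\nu^2&=\nu P-56\cdot64\nu,\\
(\nu-64)(\nu^2+8\nu)&=\nu P-64\cdot64\nu,\\
(\nu+1)\cdot64\nu&=56\nu^2+8(\nu^2+8\nu).
\end{align*}
All of these are polynomial identities. Since the solution of \eqref{eq:racg} is unique, both geodesic growth series equal $\xi_0$.
\end{proof}

\begin{Rem}
It was also asked in \cite{AC} whether equal geodesic growth implies equal spherical growth with respect to the \textit{automatic} generating set, which consists of the non-empty cliques. In both $\Delta_1$ and $\Delta_2$ the mean link size of a $63$-clique is $384/7$, so their $f$-polynomials differ only in the coefficient of $t^{65}$. The automatic generating sets therefore have different sizes, and the answer is negative.
\end{Rem}

We have not tried to make the examples small, and we do not know the least clique size for which such pairs exist.

\section{Geodesic growth of star-regular Coxeter groups}\label{sec:star}

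We return to arbitrary labels. Put $n=|S|$, and let $d_m(s)$ be the number of edges labelled $m$ at the vertex $s$. We consider the condition
\begin{enumerate}
\item[(T)] no triangle of $\ga$ has an edge labelled $2$.
\end{enumerate}
It holds for all triangle-free systems and all systems of large type. For $m\geq2$ put
$$\alpha_m=\frac{z^{m-1}}{2z^{m-1}+\sum_{i=0}^{m-2}z^i},\qquad \beta_m=\frac{z(-z)^{m-2}}{\sum_{i=0}^{m-2}(-z)^i}.$$

Under (T), the recurrence \eqref{eq:rec} started at $g=1$ never reaches a triangle. This follows from the next lemma; compare the discussion of large type in \cite{DDH}.

\begin{Lem}\label{lem:nojoin}
Assume {\rm(T)}. If $s$ and $t$ are adjacent and $u\in S\setminus\{s,t\}$, then $st$ and $u$ have no common upper bound.
\end{Lem}

\begin{proof}
Suppose that $st\leq w$ and $u\leq w$, with $|w|$ least over all choices of $s,t,u$. By Lemma \ref{lem:support} the three vertices span a triangle, so $m_{s,u}\geq3$. By (W3), $sus\leq s\vee u\leq w$. Then (W2) gives $us\leq sw$ and $t\leq sw$. As $|sw|<|w|$, this contradicts minimality.
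\end{proof}

\begin{Prop}\label{prop:vertex}
Assume {\rm(T)}. Let $M$ be the symmetric $n\times n$ matrix defined by
$$(My)_s=(1+z)y_s-\frac12\sum_{t\in\Link(s)}\bigl(\alpha_{m_{s,t}}(y_s+y_t)+\beta_{m_{s,t}}(y_s-y_t)\bigr),$$
and let $\one$ be the all-ones vector. Then
\begin{equation}\label{eq:vertex}
1/\G=1-nz+z^2\,\one^TM^{-1}\one.
\end{equation}
\end{Prop}

\begin{proof}
Fix an edge $\{s,t\}$ with label $m$, and put $w=s\vee t$. Let $a_k$ and $b_k$ be the alternating products of length $k$ beginning with $s$ and $t$ respectively. Put $p_k=x_{a_k}-x_w$ and $q_k=x_{b_k}-x_w$.

Let $g=a_k$ with $2\leq k\leq m$. By Lemma \ref{lem:nojoin}, only $s$ and $t$ contribute to \eqref{eq:rec}. We have $g_s=b_{k-1}$, $g_t=a_{m-1}$ and $g_s\vee s=g_t\vee t=w$. Hence
$$x_{a_k}=z(q_{k-1}+p_{m-1}),\qquad\text{and likewise}\qquad x_{b_k}=z(p_{k-1}+q_{m-1}).$$
Put $A_k=p_k+q_k$ and $B_k=p_k-q_k$. The case $k=m$ gives $x_w=zA_{m-1}$. So for $2\leq k\leq m-1$,
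$$A_k=z(A_{k-1}-A_{m-1}),\qquad B_k=-z(B_{k-1}-B_{m-1}),$$
while $A_1=x_s+x_t-2zA_{m-1}$ and $B_1=x_s-x_t$. Iterating, we get
$$zA_{m-1}=\alpha_m(x_s+x_t),\qquad zB_{m-1}=\beta_m(x_s-x_t).$$

Now take $g=s$ in \eqref{eq:rec}. The letter $s$ contributes $z(\G-x_s)$, and a neighbour $t$ contributes $zp_{m-1}=\frac z2(A_{m-1}+B_{m-1})$. Therefore $M(x_s)_{s\in S}=z\G\one$. The matrix $M$ is invertible, being the identity modulo $z$. Finally, $g=1$ gives $\G=1+nz\G-z\sum_sx_s$, and \eqref{eq:vertex} follows.
\end{proof}

Let $M$ be any symmetric $n\times n$ matrix over $\Q[[z]]$ that is the identity modulo $z$. For $R\in1+z\Q[[z]]$, put $\eta=M\one-R\one$. Lemma \ref{lem:error}, with $b=\one$ and $y=\one/R$, gives
\begin{equation}\label{eq:variance}
R^2\bigl(\one^TM^{-1}\one-n/R\bigr)=-\one^T\eta+\eta^TM^{-1}\eta.
\end{equation}
If $\eta\neq0$, the lowest term of $\eta^TM^{-1}\eta$ has even degree, and its coefficient is a positive sum of squares.

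\begin{Thm}\label{thm:star}
Let $\ga$ satisfy {\rm(T)}, and suppose that $d_m(s)=d_m$ is independent of $s$ for each $m$, as is the case when $\ga$ is star-regular. Then
$$\frac1{\G(z)}=1-nz+\frac{nz^2}{1+z-\sum_{m}d_m\alpha_m}.$$
If moreover $\ga$ is even and $\ga'$ is any labelled graph satisfying {\rm(T)}, then $\G=\G'$ if and only if $\ga'$ has $n$ vertices and $d'_m(s)=d_m$ for all $m$ and $s$.
\end{Thm}

\begin{proof}
All row sums of $M$ equal $R=1+z-\sum_md_m\alpha_m$. So $\one^TM^{-1}\one=n/R$, which proves the formula and the \textit{if} part.

Suppose that $\ga$ is even and $\G=\G'$. The coefficient of $z$ shows that $\ga'$ has $n$ vertices. The vector $\eta=M'\one-R\one$ has entries $\eta_s=\sum_m(d_m-d'_m(s))\alpha_m$. By \eqref{eq:vertex} and \eqref{eq:variance}, $\one^T\eta=\eta^TM'^{-1}\eta$.

If $\eta\neq0$, the lowest term of $\one^T\eta$ therefore has even degree and a positive coefficient. Since $\alpha_m=z^{m-1}+O(z^m)$, this term is $\sum_s(d_m-d'_m(s))z^{m-1}$ for some $m$, which must be odd. Then $d_m=0$, so the coefficient is not positive, a contradiction. Hence $\eta=0$. The $\alpha_m$ are linearly independent, so $d'_m(s)=d_m$ for all $m$ and $s$.
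\end{proof}

\begin{Ex}
Label all edges by $3$. By Theorem \ref{thm:star}, a heptagon gives the same geodesic growth as the disjoint union of a triangle and a square. The first graph is link-regular and the second is not. So Theorem \ref{thm:converse} does not extend to arbitrary labels.
\end{Ex}

Without (T), star-regularity is not enough.

\begin{Thm}\label{thm:counter}
There are two graphs on $48$ vertices, in which the link of every vertex induces the disjoint union of a path with two edges and two single edges, and whose racg's have different geodesic growth.
\end{Thm}

\begin{proof}
A \textit{diamond} is $K_4$ with one edge removed, and the ends of that edge are its \textit{tips}. Let $\Lambda_1$ have vertex set $\Z/4\times\Z/4\times\Z/3$, and call $(i,j,k)$ even or odd according to the parity of $i+j$. The graph is the union of the following \textit{blocks}, one on each coordinate line. A line on which $i$ varies carries a diamond with even tips. A line on which $j$ varies carries a diamond with odd tips. A line on which $k$ varies carries a triangle.

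Two blocks share at most one vertex, and every triangle lies in a block. Each vertex is a tip of one diamond, a non-tip of another, and a vertex of one triangular block. So the links are as stated.

Let $u=(0,0,0)$ and $v=(2,2,1)$. Their distance is at least $4$: a path of length $3$ would change each coordinate once, and the step changing $i$ would join two tips. Form $\Lambda_2$ by replacing $u$ with $v$ in the triangular block at $u$, and replacing $v$ with $u$ in the diamond with tip $v$. In $\Lambda_1$, no neighbour of $u$ is equal or adjacent to a neighbour of $v$. So in $\Lambda_2$ two blocks still share at most one vertex, and every triangle still lies in a block. A tip and a vertex of a triangular block both have a single edge as their link in the block, so the links are again as stated.

In either graph, the equations \eqref{eq:racg} for the edges and triangles of a block express their unknowns linearly in terms of the unknowns at the vertices of the block. Substitute these into the vertex equations
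$$(1+z)x_s+z\sum_{t\in\Link(s)}\bigl(x_{\{s,t\}}-x_s\bigr)=z\G.$$
We get $M(x_s)_{s\in S}=z\G\one$, for a matrix $M$ that is the identity modulo $z$. It is symmetric, because $-M$ is a Schur complement in a principal submatrix of the symmetric matrix $N$ of Section \ref{sec:racg}. As before, \eqref{eq:vertex} follows.

The row sum of $M$ at $s$ is $1+z$ plus one contribution from each block at $s$, found by giving all vertices the value $1$. In a triangular block, the resulting values $p$ on the edges and $q$ on the triangle satisfy
$$(1+z)p+zq=2z,\qquad(1+3z)q=3zp.$$
In a diamond, the values $p'$ on the outer edges, $p''$ on the middle edge and $q'$ on the triangles satisfy
$$(1+z)p'+zq'=2z,\qquad p''+2zq'=2z,\qquad(1+3z)q'=z(2p'+p'').$$
If $p=p'$, these equations give in turn $q=q'$, $p''=p$, $p=q$ and $q=0$, which contradicts the first equation. So $p\neq p'$.

A triangular block contributes $2z(p-1)$ at each vertex, and a diamond contributes $2z(p'-1)$ at each tip. For $\Lambda_1$ all row sums have the same value $R$, so $\one^TM^{-1}\one=n/R$. For $\Lambda_2$ the vector $\eta=M\one-R\one$ has entry $2z(p'-p)$ at $u$, the opposite entry at $v$, and zeros elsewhere. Thus $\one^T\eta=0$ and $\eta\neq0$. By \eqref{eq:variance}, $\one^TM^{-1}\one\neq n/R$, and by \eqref{eq:vertex} the two series differ.
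\end{proof}

\begin{Cor}
Let $L\subseteq\{2,3,\dots\}$. Among star-regular Coxeter systems with labels in $L$, the rank and the star determine the geodesic growth if and only if $2\notin L$.
\end{Cor}

\begin{proof}
If $2\notin L$, then (T) holds and Theorem \ref{thm:star} applies. If $2\in L$, use Theorem \ref{thm:counter}.
\end{proof}

We do not know whether the second part of Theorem \ref{thm:star} remains true when $\ga$ has odd labels.

\appendix
\section{Appendix: Graph products}

Attach to each vertex $v$ of a graph $\ga$ a group $G_v$ with a finite symmetric generating set $S_v$. The \textit{graph product} is the quotient of the free product of the $G_v$ in which groups at adjacent vertices commute. It is generated by the disjoint union of the $S_v$. In Definition \ref{def:equiv} we now regard the pairs $(G_v,S_v)$ as the labels to be preserved.

\begin{Thm}
Graph products over link-equivalent graphs have the same geodesic growth series.
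\end{Thm}

For finite cyclic groups on link-regular graphs, see \cite[Theorem 5.14]{MSZZ}.

\begin{proof}
Given a word $w$, form $\pi_v(w)$ by deleting the letters that belong to neighbours of $v$, and replacing all other letters outside $S_v$ by a symbol $\$$. By \cite[Proposition 3.3]{CH}, $w$ is geodesic if and only if, for every $v$, each maximal $\$$-free subword of $\pi_v(w)$ is geodesic in $G_v$. Let $h_v(w)$ be the longest $\$$-free prefix of $\pi_v(w)$.

For a clique $\sigma$ and a tuple $\mathbf p=(p_v)_{v\in\sigma}$ of words $p_v$ over $S_v$, let $\gamma_r(\mathbf p)$ be the number of geodesics $w$ of length $r$ with $h_v(w)=p_v$ for all $v\in\sigma$. We claim that $\gamma_r(\mathbf p)=\gamma'_r(\varphi\mathbf p)$ for each $\varphi\in\I$ with domain $\sigma$. This is clear for $r=0$. We use induction on $r$ and, for fixed $r\geq1$, on the number of empty entries of $\mathbf p$. Write $\mathbf p[v\mapsto q]$ for the tuple on $\sigma\cup\{v\}$ with entry $q$ at $v$ and the other entries unchanged.

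If some $p_v$ is empty, then
$$\gamma_r(\mathbf p)=\gamma_r(\mathbf p|_{\sigma\setminus\{v\}})-\sum_{1\leq|q|\leq r}\gamma_r(\mathbf p[v\mapsto q]).$$
The tuples on the right have fewer empty entries, so the claim follows from (L1).

If no entry is empty, the first letter $a$ of a counted word $w=aw'$ lies in $S_s$ for some $s\in\sigma\cup\Link(\sigma)$. For such a letter, $h_s(w)=ah_s(w')$ and $h_v(w)=h_v(w')$ for $v\in\sigma\setminus\{s\}$. Moreover $w$ is geodesic if and only if $w'$ and $ah_s(w')$ are. Hence
$$\gamma_r(\mathbf p)=\sum_{s\in\sigma\cup\Link(\sigma)}\ \sum_{(a,q)}\gamma_{r-1}(\mathbf p[s\mapsto q]),$$
where $a\in S_s$, the word $aq$ is geodesic in $G_s$, and $aq=p_s$ if $s\in\sigma$. By (L2) and induction, this sum agrees term by term with the one for $\varphi\mathbf p$.

This proves the claim, and the case $\sigma=\emptyset$ is the theorem.
\end{proof}

\end{document}
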